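\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{A short proof that planar digraphs of digirth four are 2-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Neumann-Lara asserts that the vertex set of an oriented planar graph can always be split into two acyclic sets. Using Tutte paths, Li and Mohar confirmed this when all directed triangles pass through one vertex, and in particular for digirth at least four. We prove their theorem from first principles by one short induction.
\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a digraph obtained by directing the edges of a finite simple graph. A digraph is \emph{$2$-colourable} if two colours can be assigned to its vertices so that no directed cycle is monochromatic. Its \emph{digirth} is the minimum length of a directed cycle.

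This note concerns a problem raised by Neumann-Lara \cite{N} and, independently, by \v{S}krekovski (see \cite{BFJKM}).

\begin{conjecture}
All oriented planar graphs are $2$-colourable.
\end{conjecture}

Harutyunyan and Mohar \cite{HM} settled the case of digirth at least five by discharging. Li and Mohar \cite{LM} then obtained the following.

\begin{theorem}[Li and Mohar]
\label{thm:main}
Let $D$ be an oriented planar graph. If some vertex $v_0$ lies on all directed triangles of $D$, then $D$ is $2$-colourable.
\end{theorem}

\begin{corollary}
\label{cor:digirth4}
A planar digraph with no directed cycle of length less than $4$ is $2$-colourable.
\end{corollary}

Their proof triangulates the graph, splits it along separating triangles, and applies the Tutte path theorem \cite{Tu56,Th83} to the duals of the 4-connected pieces, in three separate cases. It builds on an argument of Wu \cite{Wu}. Knauer, Rambaud and Ueckerdt \cite{KRU} used the same method, together with the Three-Edge Lemma for Tutte cycles, to partition every planar graph into two induced subgraphs with no cycles longer than three. That result also implies Corollary~\ref{cor:digirth4}, although it does not exclude monochromatic triangles through $v_0$. They point out that it had already been proved by Thomassen \cite[Theorem 4.1]{Th95}. We rely on their account for this attribution and have not compared our argument with Thomassen's proof.

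The proof of Theorem~\ref{thm:main} given below needs no Tutte paths, duality, triangulation or reduction to the 4-connected case. It uses only elementary facts about plane graphs. Two choices make this possible. We forbid long monochromatic cycles only when they are induced, and we keep all monochromatic cycles away from the three vertices of the outer triangle. With these choices, a single precolouring of that triangle suffices for the whole induction.

\section{Proof of Theorem \ref{thm:main}}

We work with simple undirected graphs until the last step. After contracting edges of a plane graph, we discard loops and redundant parallel edges, retaining the edges on the outer face. A \emph{painting} of a graph is an arbitrary assignment of the colours red and blue to its vertices. ``Inside a cycle'' always means strictly inside.

Let $G$ be a painted plane graph whose outer face is bounded by a triangle $T$. Call a cycle of $G$ \emph{bad} if it is monochromatic and induced, and it either meets $T$ or has length at least $4$. A shortest monochromatic cycle through a given vertex is induced, so
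\begin{equation}
\label{eq:T}
\text{if there is no bad cycle, then no monochromatic cycle meets $T$.}
\end{equation}

\begin{lemma}
\label{lem:extend}
Let $G$ be a plane graph whose outer face is bounded by a triangle $T$. Every painting of\/ $T$ that uses both colours extends to a painting of $G$ with no bad cycle.
\end{lemma}

Extending a colouring from the outer triangle is also the approach of \cite{LM,KRU}. The plan of our induction, which is to solve a smaller instance and then make repairs along the part that was removed, is adapted from Thomassen's proof of the Tutte path theorem \cite{Th83}.

\begin{proof}
We use induction on $|V(G)|$, the case $G=T$ being trivial. By symmetry, let $T=abc$ with $a,b$ red and $c$ blue. Let $X$ be the set of neighbours of $a$ other than $b$ and $c$. We may assume that $X\neq\emptyset$. Otherwise, join $a$ to a vertex of $G-V(T)$ on the inner face at $a$. This leaves $G-V(T)$ unchanged, so by \eqref{eq:T} it is enough to paint the new graph.

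\paragraph{Contracting.}
Contract $X\cup\{a\}$ to one vertex $a'$. This gives a smaller plane graph $G'$ with outer triangle $a'bc$. Paint $a'$ \emph{blue}, keep $b$ red and $c$ blue, and extend to $G'$ by induction. Now paint $G$ by making $a$ red and $X$ blue, and copying all other colours from $G'$. We claim that
\begin{equation}
\label{eq:X}
\text{every bad cycle of $G$ is blue, and each of its edges has an end in $X$.}
\end{equation}
Indeed, a bad cycle $Z$ avoids $a$, whose only red neighbour is $b$. It meets $X$, as otherwise it would be bad in $G'$, and so it is blue. If a component of $Z-X$ contained an edge, it would form a blue cycle with $a'$ in $G'$, contrary to \eqref{eq:T}. This proves the claim.

Among all extensions of the painting of $T$ that satisfy \eqref{eq:X}, choose one with the fewest bad cycles. Suppose that it has a bad cycle $Z$.

\paragraph{Enclosing the bad cycle.}
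By \eqref{eq:X}, the cycle $Z$ avoids $a$ and $b$ and contains at least two neighbours of $a$. The vertex $a$ lies in the exterior of $Z$, and the edges from $a$ to $Z$ divide this exterior into regions. Let $Q$ be the cycle bounding the unbounded region. Then $Q-a$ is a subpath of $Z$ whose ends are adjacent to $a$ and whose internal vertices are not. By \eqref{eq:X}, this path has at most two edges, so
\[
Q=apq \qquad\text{or}\qquad Q=apwq .
\]
If $c\in V(Z)$, then the outer edge $ac$ belongs to $Q$. The next vertex of $Q$ after $c$ is in $X$ by \eqref{eq:X}, so $Q$ is a triangle. Hence, when $Q=apwq$, the bad cycle $Z$ avoids $T$ and therefore has length at least $4$. In both cases $Z$ has a vertex not on $Q$, and this vertex lies inside $Q$. No vertex of $T$ lies inside $Q$.

\paragraph{Repainting.}
Form a plane graph $H$ from $Q$ and everything drawn inside it, contracting the edge $wq$ if $Q=apwq$. This graph is smaller than $G$, since it omits $b$. Its outer face is bounded by a triangle $T_H$, which inherits one red and two blue vertices from $Q$. Extend this painting to $H$ by induction, and use the result to repaint the vertices of $G$ inside $Q$.

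We claim that now no bad cycle of $G$ has a vertex inside $Q$. Let $Y$ be a monochromatic induced cycle with such a vertex. If $Y$ lies entirely inside $Q$, then it is also induced in $H$. It is thus a triangle avoiding $T$, and is not bad.

Otherwise, let $R$ be a maximal subpath of $Y$ inside $Q$, and let $u,v\in V(Q)$ be the vertices just before and after $R$ on $Y$. The images of $u$ and $v$ in $H$ lie on $T_H$, so they are equal or adjacent. Together with $R$ they form a monochromatic cycle of $H$ meeting $T_H$, contrary to \eqref{eq:T}, unless the two images are equal and $R$ is a single vertex $r$. In this remaining case $u\ne v$, so $Q=apwq$ and $\{u,v\}=\{w,q\}$. Since $Y$ is induced, it is the triangle $wrq$. This triangle avoids $T$, because $Z$ does and $r$ is inside $Q$. Again $Y$ is not bad, and the claim follows.

Only vertices inside $Q$ were repainted. Thus every cycle that is now bad was bad before, with the same colour, and \eqref{eq:X} still holds. But $Z$ is no longer bad, which contradicts our choice of painting.
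\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Draw the underlying graph of $D$ with $v_0$ on the outer face. Using two new vertices, add a triangle $T$ through $v_0$ that surrounds the rest of the drawing. By Lemma~\ref{lem:extend}, the resulting graph has a painting with no bad cycle.

Suppose that $D$ has a monochromatic directed cycle, and let $C$ be a shortest one. A chord of $C$, in either direction, would give a shorter one, so $C$ is induced. As $C$ is not bad, it is a directed triangle avoiding $v_0$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFJKM}
D.~Bokal, G.~Fijav\v{z}, M.~Juvan, P.~M.~Kayll and B.~Mohar,
The circular chromatic number of a digraph,
J. Graph Theory 46 (2004), 227--240.

\bibitem{HM}
A.~Harutyunyan and B.~Mohar,
Planar digraphs of digirth five are 2-colorable,
arXiv:1401.2213.

\bibitem{KRU}
K.~Knauer, C.~Rambaud and T.~Ueckerdt,
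Partitioning a planar graph into two triangle-forests,
arXiv:2401.15394.

\bibitem{LM}
Z.~Li and B.~Mohar,
Planar digraphs of digirth four are 2-colorable,
SIAM J. Discrete Math. 31 (2017), 2201--2205; arXiv:1606.06114.

\bibitem{N}
V.~Neumann-Lara,
Vertex colourings in digraphs. Some problems,
University of Waterloo, 1985.

\bibitem{Th83}
C.~Thomassen,
A theorem on paths in planar graphs,
J. Graph Theory 7 (1983), 169--176.

\bibitem{Th95}
C.~Thomassen,
Decomposing a planar graph into degenerate graphs,
J. Combin. Theory Ser. B 65 (1995), 305--314.

\bibitem{Tu56}
W.~T.~Tutte,
A theorem on planar graphs,
Trans. Amer. Math. Soc. 82 (1956), 99--116.

\bibitem{Wu}
F.~Wu,
Induced forests in planar graphs,
Honors thesis, University of California, San Diego, 2010.

\end{thebibliography}

\end{document}
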